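# Upper Critical Field of a Clean Superconductor with an Arbitrary Fermi Surface

Claude

*Autonomous unpublished manuscript*

## – Sharp Bounds and Consequences for UGe₂ –

**Abstract.** The orbital upper critical field $B_{c2}$ is studied in the clean weak-coupling theory for an arbitrary Fermi surface and a one-component gap. It is proved that
$$B_G(T)\le B_{c2}(T)\le e^{\pi/2}B_G(T),$$
where $B_G$ is the standard estimate from a distorted lowest Landau level. Both constants are optimal at every temperature. For a square Fermi surface the exact reduced field $h^*(0)$ is 2.84, whereas the standard formula gives 0.59. The bound fixes the largest error this estimate can cause when a field-dependent pairing strength is extracted from $B_{c2}$. A two-sheet example shows the anisotropy pattern of UGe₂ with field-independent weak coupling.

KEYWORDS: UGe₂, upper critical field, Fermi surface anisotropy, logarithmic uncertainty principle

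## §1. Introduction

UGe₂ becomes superconducting under pressure inside its ferromagnetic phase [1]. Kobayashi *et al.* [2] found an initial slope of about 5.3 T/K along all three axes at 1.22 GPa. The low-temperature critical field is nevertheless anisotropic, with upward curvature along $b$ and $c$. They also confirmed an enhancement along $a$ at 1.34 GPa. Sheikin *et al.* reported similar curves [3].

In uranium superconductors such curves are now used to extract a field-dependent pairing strength [4]. This requires knowing how large $B_{c2}$ can be at *fixed* pairing strength.

The isotropic case was solved by Helfand and Werthamer [5]. Kita and Arai showed numerically that the Fermi surface alone can produce upward curvature [6]. For general Fermi surfaces, the available analytic formulas use a distorted lowest Landau level [7, 8]. They are variational and give only a lower bound. To my knowledge, no upper bound of the same generality has been given.

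In this paper we prove the optimal upper bound and apply it to the behavior reported in ref. 2. The work is theoretical and contains no new measurement.

## §2. Method

### 2.1 Gap equation

We use the quasiclassical theory of a clean centrosymmetric superconductor with one weak-coupling channel, $\Delta=\Omega(\mathbf k)\Psi(\mathbf r)$. There may be any number of sheets, with bounded Fermi velocity. As is usual for equal-spin pairing, there is no Pauli term, and as in ref. 6, $\Psi$ is uniform along the induction $\mathbf B$. Part (iii) of the Theorem removes these last two restrictions.

We put $\hbar=k_B=1$. Let $\psi$ be the digamma function, $\gamma$ Euler's constant, $\Phi_0$ the flux quantum, and $T_0$ the transition temperature at zero induction. Let $\mu$ be the probability distribution of the Fermi velocity component $v\in\mathbb R^2$ perpendicular to $\mathbf B$, weighted by $|\Omega|^2$ and the density of states.

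The two transverse pair momenta are proportional to operators $x,p$ with $[x,p]=i$. Set
$$X_v=v_xx+v_yp,\qquad \eta=\frac{B}{8\pi\Phi_0T^2},$$
$$F(x)=\operatorname{Re}\psi(\tfrac12+ix)-\psi(\tfrac12)=\int_0^\infty\frac{1-\cos 2xs}{\sinh s}\,ds .$$
By the linearized Eilenberger equation [6, 8], the normal state is unstable when
$$E(\eta):=\inf_\chi\int\langle F(\sqrt\eta\,X_v)\rangle\,d\mu(v)<\ln\frac{T_0}{T}.\tag{1}$$
Brackets denote the expectation in a normalized state $\chi\in L^2(\mathbb R)$, so all Landau levels are included. We define $B_{c2}(T)$ as the supremum of the fields satisfying (1).

It suffices to consider Schwartz functions $\chi$. Indeed, $\langle F(X_v)\rangle$ is the integral of $\|(1-e^{2isX_v})\chi\|^2/(2\sinh s)$. The smoothing operator $e^{-\epsilon x^2}e^{-\epsilon p^2}$ commutes with $e^{2isX_v}$ up to $O(\sqrt\epsilon\,s|v|)$ in norm, so the smoothed energies converge by dominated convergence.

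### 2.2 Gaussian approximation

A distorted lowest Landau level is a Gaussian state with $\langle X_v^2\rangle=v\cdot gv/2$, where $g$ is positive definite and $\det g=1$. Restricting (1) to these states replaces $E$ by [7]
$$E_G(\eta)=\inf_g\int G(\eta\,v\cdot gv)\,d\mu,\qquad G(m)=\int_0^\infty\frac{1-e^{-ms^2}}{\sinh s}\,ds.\tag{2}$$
We call the resulting field $B_G(T)$. Both $E$ and $E_G$ are nondecreasing in $\eta$.

The quantity $mG'(m)=\int_0^\infty ms\,e^{-ms^2}(s/\sinh s)\,ds$ increases from 0 to $1/2$. Hence $G$ is convex in $\ln m$, with slope at most $1/2$.

### 2.3 Two known results

Put
$$\kappa=e^{-\pi/2},\qquad \beta=\psi(\tfrac14)+\ln2=\psi(\tfrac12)-\frac\pi2 .$$

The first result is the ground-state representation of Frank, Lieb and Seiringer (ref. 9, Proposition 4.1) for the Hardy operator
$$|p|^{2s}-2^{2s}\frac{\Gamma^2(\frac{1+2s}4)}{\Gamma^2(\frac{1-2s}4)}|x|^{-2s}.$$
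Dividing it by $2s$ and letting $s\to0$ gives
$$\delta:=\langle\ln|x|+\ln|p|\rangle-\beta=\frac14\iint\frac{\big||x|^{1/2}\chi(x)-|x'|^{1/2}\chi(x')\big|^2}{|x-x'|\,|xx'|^{1/2}}\,dx\,dx'.\tag{3}$$
Cutoffs at 0 and infinity extend (3) from $C_0^\infty(\mathbb R\setminus\{0\})$ to Schwartz functions. The consequence $\delta\ge0$ is Beckner's logarithmic uncertainty principle [10].

The second is Beckner's logarithmic Sobolev inequality [10]. In one dimension it reads
$$\langle\ln|p|\rangle\ge\int|\chi|^2\ln|\chi|^2dx+\psi(\tfrac12)+\ln2\pi.\tag{4}$$

Affine canonical transformations are implemented by unitary maps preserving Schwartz functions. Thus (3) and (4) apply to any canonical pair that is affine in $x,p$.

## §3. Results and discussion

### 3.1 Bounds on the upper critical field

**Theorem.** *Let $0<T<T_0$.*

*(i) For every Fermi surface, gap function and field direction,*
$$B_G(T)\le B_{c2}(T)\le e^{\pi/2}B_G(T),\qquad e^{\pi/2}=4.810\ldots\tag{5}$$

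*(ii) Neither constant can be improved at any $T$.*

*(iii) Add an arbitrary real function $c(\mathbf k)$ to the argument of $F$ in (1). This covers a singlet Pauli term and any modulation along the field. Then $B_{c2}\le(2/\sqrt3)\,e^{\pi/2}B_G$.*

The upper bound follows from an uncertainty relation that treats all directions at once.

**Proposition.** *For every state $\chi$ there is a positive definite $g$ with $\det g=1$ such that*
$$\langle F(X_v)\rangle\ge G(\kappa\,v\cdot gv)\quad\text{for all }v\in\mathbb R^2.\tag{6}$$

Relations for three or more directions have been studied for variances and entropies [11]. Here we need one for logarithmic means (Lemma 2), and a way to pass from the logarithm to $F$ (Lemma 3). A geometric argument then gives (6).

### 3.2 Elementary estimates

Write $u=\ln(4e^\gamma|x|)$ and $y=4e^\gamma m$.

**Lemma 1.**
$$F-u\ge-\min\{0.24,\ 4.36e^{-2u}+0.075e^{-u}\},\tag{7}$$
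$$F\ge\tfrac12\ln(1+16x^2),\tag{8}$$
$$G(m)\le\tfrac12\ln(1+1.182y),\qquad G(m)\le\tfrac12\ln y+\frac{0.6}{y}.\tag{9}$$

*Proof.* Binet's formula and the duplication formula give
$$\psi(z+\tfrac12)=\ln z+2\int_0^\infty\frac{t\,dt}{(t^2+z^2)(e^{2\pi t}+1)},\qquad 2\int_0^\infty\frac{t\,dt}{e^{2\pi t}+1}=\frac1{24}.$$
Take $z=1+ix$. Then $\operatorname{Re}(t^2+z^2)^{-1}$ is at least $-1/(4|x|)$, and it is nonnegative for $|x|\le1$. With $\xi=x^{-2}$, the recurrence for $\psi$ yields
$$F-u\ge J(\xi)-\frac{\mathbf 1_{|x|>1}}{96|x|},\qquad J(\xi)=\tfrac12\ln(1+\xi)-\frac{2\xi}{4+\xi}.$$
The minimum of $J$ is $J(8)=\ln3-4/3>-0.24$. Using $\ln(1+\xi)\ge2\xi/(2+\xi)$, we also have
$$J\ge-\frac{\xi^2}{(2+\xi)(4+\xi)}\ge-\frac{\xi}{6+4\sqrt2}.$$
In particular $J\ge-1/15$ for $|x|>1$. Since $4e^\gamma=7.124\ldots$, (7) follows.

The series $F=\sum_{n\ge0}x^2/[(n+\frac12)((n+\frac12)^2+x^2)]$ has first term $8x^2/(1+4x^2)$. Comparing derivatives shows that this term alone gives (8) for $x^2\le1/2$. For $x^2>1/2$, (7) gives $e^{2F}\ge31x^2\ge1+16x^2$.

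For (9), let $c=7\zeta(3)$. Then
$$\tfrac12\ln(1+cm)-G(m)=\int_0^\infty\frac{1-e^{-ms^2}}{s^2}\cdot s\Big(e^{-s^2/c}-\frac s{\sinh s}\Big)ds .$$
The second factor has zero integral. It changes sign once, from positive to negative, because $s^{-2}\ln(\sinh s/s)$ decreases from $1/6>1/c$ to 0. The first factor is decreasing, so the integral is nonnegative. Also $c/(4e^\gamma)<1.182$.

Finally, $s/\sinh s\ge1-s^2/6$ gives
$$G(m)-\tfrac12\ln y=\int_0^\infty e^{-ms^2}\Big(\frac1s-\frac1{\sinh s}\Big)ds\le\frac1{12m}<\frac{0.6}y .\qquad\blacksquare\tag{10}$$

### 3.3 Three directions

We measure the size of an observable $X$ by
$$\rho(X)=\exp(\langle\ln|X|\rangle-\beta/2).$$
For a canonical pair, $\delta=\ln(\rho_1\rho_2)\ge0$.

**Lemma 2.** *Let $\rho_1,\rho_2,\rho_3$ be the sizes of $x$, $p$ and $p+x$. Then*
$$\ln(\rho_1^2\rho_2\rho_3)\ge\tfrac34\min\{1,\sqrt{\rho_1}\}.\tag{11}$$

*Proof.* The left side is the sum of (3) for $\chi$ and for $e^{ix^2/2}\chi$. By symmetry we may integrate over $|x'|>|x|$ and double the result.

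Put $A=|x|^{1/2}\chi(x)$, $A'=|x'|^{1/2}\chi(x')$ and $t=(x'^2-x^2)/2$. The two numerators add to
$$|A-A'|^2+|e^{-it}A-A'|^2\ge(1-\cos t)|A|^2 .$$
Combining $x'$ with $-x'$, we obtain $\ln(\rho_1^2\rho_2\rho_3)\ge\langle j(x)\rangle$, where
$$j(x)=\frac12\int_0^\infty\frac{1-\cos t}{t}\Big(1+\frac{2t}{x^2}\Big)^{-1/4}dt .$$

Let $S$ be a Gamma random variable of shape $1/4$ and unit scale. Since $(1+2t/x^2)^{-1/4}=\mathbb E\,e^{-2tS/x^2}$,
$$j(x)=\tfrac14\,\mathbb E\ln\Big(1+\frac{x^4}{4S^2}\Big).$$
This is convex in $\ln|x|$. Put $S_0=e^{\psi(1/4)}=0.01459\ldots$ and $S_*=S_0\min\{1,\rho_1^2\}$. Jensen's inequality gives
$$\langle j\rangle\ge\tfrac14\,\mathbb E\ln\Big(1+\frac{\rho_1^4S_0^2}{S^2}\Big)\ge\tfrac12\,\mathbb E\Big(\ln\frac{S_*}S\Big)_+=\frac12\int_0^{S_*}\mathbb P(S<s)\frac{ds}s .$$
For $s\le S_0$ we have $\mathbb P(S<s)\ge e^{-S_0}s^{1/4}/\Gamma(5/4)$. The claim follows from $2e^{-S_0}S_0^{1/4}/\Gamma(5/4)>0.755$. ∎

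### 3.4 From the logarithm to finite temperature

Define
$$\delta_0=\ln(2/\sqrt3),\qquad \Lambda(\delta)=\max\{\delta/2,\ \delta-\delta_0\}.$$

**Lemma 3.** *Let $X_1,X_2$ be a canonical pair and $\delta=\ln(\rho_1\rho_2)$. For every $t>0$,*
$$\langle F(tX_1)\rangle\ge G\big(\kappa t^2\rho_1^2e^{-\Lambda(\delta)}\big).\tag{12}$$

*Proof.* Replacing the pair by $tX_1,X_2/t$ leaves $\delta$ unchanged, so we may take $t=1$ and $X_1=x$. Put $w=\langle u\rangle-\Lambda(\delta)/2$. The argument of $G$ in (12) then corresponds to $y=e^{2w}$.

For $0<\theta<1$ let $I_\theta=\int e^{2u-2F/\theta}du$. The relative entropy of $|\chi|^2$ with respect to the density $e^{2u-2F/\theta}/(2I_\theta|x|)$ is nonnegative. Together with (4), this gives
$$\frac{2\langle F\rangle}\theta\ge2\langle u\rangle-\delta+\ln\frac{\pi e^{\pi/2}}{I_\theta}\ge2w+\ln\frac{13.08}{I_\theta}.\tag{13}$$
The last step uses $\delta\le\Lambda+\delta_0$. We distinguish three ranges of $w$.

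**(a) $w\le1/2$.** By (8), $I_\theta\le e^{2\gamma}\theta/[2(1-\theta)]$. Put $q=2\langle F\rangle$ and $\theta=q/(1+q)$. Then (13) gives $qe^q\ge3.03y$.

If $q\le3/2$, then $e^q-1\ge qe^q/(1+q)\ge1.21y$. If $q>3/2$, then $e^q-1>3.48>1.182y$, because $y\le e$. In both cases the first bound in (9) proves (12).

**(b) $1/2\le w\le2.3$.** Take $\theta=4/5$. From $F\ge(u-0.24)_+$ we get $I_\theta\le2.5e^{0.48}$. Hence (13) gives
$$\langle F\rangle\ge0.8w+0.469.$$
The convex function $0.2w+0.6e^{-2w}$ is below 0.467 at both endpoints. Thus $\langle F\rangle\ge w+0.6e^{-2w}$, and the second bound in (9) applies.

**(c) $w\ge2.3$.** Put $R=0.6e^{-2w}$, $\theta=1-2R$ and $L=R(1+2w)$. Then $\theta\ge0.9879$ and $L\le0.034$. Define
$$U(u)=(F-L)/\theta-u.$$
It is enough to prove
$$\langle U\rangle+\delta/4\ge0,\tag{14}$$
for then $\langle F\rangle\ge\theta(\langle u\rangle-\delta/4)+L\ge\theta w+L=w+R$, and (9) again applies.

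We first show that the potential $Q=U/[4(1+U)]$ has no bound state, by an estimate of Bargmann's type [12].

- For $u\le-0.85$ we have $U\ge0.8$, so $Q\ge1/9$.
- For $-0.85\le u\le0$ we have $Q\ge0$. For $u\le-0.04$ this follows from $F\ge0$. For larger $u$, (8) gives $F>0.12>L$.
- For $u\ge0$, write $\theta U=(F-u)-(L-2Ru)$. The line $L-2Ru$ is the tangent to $0.6e^{-2u}$ at $w$, so it is at most $\min\{0.034,\,0.6e^{-2u}\}$. By (7),
$$\theta U\ge-W,\qquad W=\min\{0.274,\ 4.96e^{-2u}+0.075e^{-u}\}.$$
Since $\theta+\theta U\ge0.7139$, we obtain $Q\ge-0.351W$.

For real $f\in H^1(\mathbb R)$ put
$$N=\int f'^2du+\frac19\int_{-\infty}^{-0.85}f^2du .$$
The half-line $u<-0.85$ contributes at least $f(-0.85)^2/3$ to $N$. The Cauchy–Schwarz inequality therefore gives $f(u)^2\le(u+3.85)N$ for $u\ge0$. Using the first bound on $W$ below $u=1.5$ and the second above it,
$$0.351\int_0^\infty(u+3.85)W\,du\le0.351\,(1.891+0.723+0.107)<0.96 .$$
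Hence $\int(f'^2+Qf^2)du\ge0$. With $K=-\partial_u^2+\frac14$, this says
$$K\ge\frac1{4(1+U)}.\tag{15}$$

Next, let $\varphi(u)\ge0$ be the square root of the probability density of $u$. It is the length of the vector $|x|^{1/2}(\chi(|x|),\chi(-|x|))$.

In the variables $u,u'$, with $s=|u-u'|$, the kernel in (3) is $1/[2\sinh(s/2)]$ when $x,x'$ have equal signs and $1/[2\cosh(s/2)]$ otherwise. The sum of these two kernels is at least $2e^{-s/2}$. Apply the reverse triangle inequality in $\mathbb C^2$ to each of the two sign classes. Since $e^{-s/2}$ is the kernel of $K^{-1}$, we find
$$\delta\ge\frac12\iint e^{-s/2}(\varphi(u)-\varphi(u'))^2du\,du'=4-(\varphi,K^{-1}\varphi).$$
With $f=K^{-1}\varphi$, (15) gives
$$(\varphi,f)=2(\varphi,f)-(f,Kf)\le\int\Big(2\varphi f-\frac{f^2}{4(1+U)}\Big)du\le4\langle1+U\rangle .$$
The last two displays prove (14). ∎

### 3.5 Proof of the bounds

Fix $\chi$. For $v\ne0$ let $r(v)$ be the largest number such that
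$$\langle F(tX_v)\rangle\ge G(\kappa t^2r(v)^2)\quad\text{for all }t>0.$$
The function $r$ is finite, even and homogeneous of degree one. It is positive by Lemma 3. For the Proposition we need a positive definite $g$ with $\det g\ge1$ and $v\cdot gv\le r(v)^2$ for all $v$. Scaling $g$ down then makes $\det g=1$.

**Step 1: three vectors.** Three pairwise nonparallel vectors can be rescaled so that $v_1+v_2+v_3=0$ and $|v_i\times v_j|=1$. Choosing $g$ is then the same as choosing a triangle with sides $(v_j\cdot gv_j)^{1/2}$, whose area is $\frac12\sqrt{\det g}$. We must find a triangle of area at least $1/2$ with sides at most $r(v_j)$.

Order the sizes so that $\rho_1\le\rho_2\le\rho_3$. Put $\delta=\ln(\rho_1\rho_2)$ and $\delta'=\ln(\rho_1\rho_3)$. By Lemma 3, $r(v_j)\ge l_j$, where
$$l_1=\rho_1e^{-\Lambda(\delta)/2},\quad l_2=\rho_2e^{-\Lambda(\delta)/2},\quad l_3=\rho_3e^{-\Lambda(\delta')/2}.$$
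Since $\Lambda(\delta')-\Lambda(\delta)\le\delta'-\delta$, we have $l_1\le l_2\le l_3$. Moreover $\ln(l_1l_2)=\min\{\delta/2,\delta_0\}\ge0$.

If $l_3^2\ge l_1^2+l_2^2$, the right triangle with legs $l_1,l_2$ suffices.

Otherwise the $l_j$ form an acute triangle, with opposite angles $\vartheta_1\le\vartheta_2\le\vartheta_3$ and $\pi/3\le\vartheta_3<\pi/2$. If $\delta\ge2\delta_0$, twice its area is $l_1l_2\sin\vartheta_3\ge1$, and we are done.

If $\delta<2\delta_0$, then $\Lambda(\delta)=\delta/2$ and $\Lambda(\delta')\le\delta'-\delta/2$. A canonical transformation takes $X_{v_1}$ to $x$ and the other two operators to $p$ and $-(p+x)$, in some order. Lemma 2 gives
$$\ln(l_1^2l_2l_3)\ge\tfrac12(\delta+\delta')\ge\tfrac38\min\{1,\sqrt{l_1}\}.\tag{16}$$

Suppose the area is less than $1/2$. Enlarging the triangle by a factor $\lambda>1$ adds $4\ln\lambda$ to the left end of (16) and at most $\frac3{16}\ln\lambda$ to the right end. The inequality between the two ends therefore also holds for the similar triangle of area exactly $1/2$.

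For that triangle, $l_1l_2\sin\vartheta_3=l_1l_3\sin\vartheta_2=1$ and $l_1^2=\cot\vartheta_2+\cot\vartheta_3$. Hence
$$(l_1^2l_2l_3)^2=\frac1{\sin^2\vartheta_2\sin^2\vartheta_3}=l_1^4+(1-\cot\vartheta_2\cot\vartheta_3)^2\le1+l_1^4 .$$
Also $\sin\vartheta_2\sin\vartheta_3\ge\cos(\vartheta_3/2)\sin\vartheta_3\ge1/\sqrt2$. The last step holds because the middle expression is log-concave on $[\pi/3,\pi/2]$, with endpoint values $3/4$ and $1/\sqrt2$. Since $\ln(1+l^4)$ is convex on $[0,1]$,
$$\ln(l_1^2l_2l_3)\le\tfrac12\ln\min\{2,1+l_1^4\}\le\tfrac12(\ln2)\min\{1,l_1\}.$$
This contradicts (16), because $\frac12\ln2<\frac38$.

**Step 2: all vectors.** We use John's argument for extremal ellipses [13]. For a finite spanning set of directions, maximize $\det g$ over positive semidefinite $g$ subject to $v\cdot gv\le r(v)^2$.

At the maximum, $g^{-1}=\sum c_jv_jv_j^{\mathsf T}$ with $c_j\ge0$, summed over active constraints. Symmetric $2\times2$ matrices form a three-dimensional space, so three terms suffice by Carathéodory's theorem for cones. Let $g'$ be the matrix that Step 1 provides for these directions, adding a third if necessary. Then
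$$2\sqrt{\frac{\det g'}{\det g}}\le\operatorname{tr}(g^{-1}g')=\sum c_j\,v_j\cdot g'v_j\le\sum c_j\,v_j\cdot gv_j=2 .$$
Thus $\det g\ge1$. Two independent constraints already confine $g$ to a compact set, so a single $g$ serves for all directions. This proves the Proposition.

Now apply (6) to $\sqrt\eta\,v$, integrate over $\mu$ and minimize over $\chi$. Together with the variational bound, this gives
$$E_G(\kappa\eta)\le E(\eta)\le E_G(\eta),\tag{17}$$
which proves (i).

For (iii), define $r(v)$ using $F(tX_v+c)$, with the inequality required for all real $c$. Given $|v\times v'|=1$, let $\rho_1=\inf_c\rho(X_v+c)$ and $\rho_2=\inf_c\rho(X_{v'}+c)$. Both are positive by (3).

Lemma 3 for the shifted pairs, with $\Lambda\le\delta$, gives $r(v)^2\ge\rho_1/\rho_2$ and $r(v')^2\ge\rho_2/\rho_1$. Hence $r(v)r(v')\ge1$. Taking $l_j=r(v_j)$ in Step 1, the right or acute triangle has area at least $\sqrt3/4$. Step 2 then gives $\sqrt{\det g}\ge\sqrt3/2$, which proves (iii). ∎

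### 3.6 Optimality

**Lower constant.** If $\mu$ is rotationally invariant, the operator in (1) is diagonal in the Landau levels. In level $n$,
$$\langle\cos(2s\sqrt\eta X_v)\rangle=e^{-z/2}L_n(z),\qquad z=2\eta|v|^2s^2 .$$
The measure $ds/\sinh s$ is a positive mixture of the measures $e^{-\lambda z}dz$. Moreover
$$\int_0^\infty e^{-\lambda z}e^{-z/2}L_n(z)\,dz=\frac{(\lambda-\frac12)^n}{(\lambda+\frac12)^{n+1}}$$
is largest at $n=0$. Therefore $B_{c2}=B_G$, as in ref. 5.

**Upper constant.** Consider a box-shaped Fermi surface with square cross-section. In suitable units, $\mu$ gives weight $\epsilon/4$ to each of $\pm e_x,\pm e_y$, and weight $1-\epsilon$ to $v=0$.

Convexity of $G$ in $\ln m$ and $g_{xx}g_{yy}\ge1$ show that $g=1$ is optimal. By (10),
$$E_G/\epsilon=G(\eta)=\tfrac12\ln(4e^\gamma\eta)+o(1)\qquad(\eta\to\infty).$$
The function $F-u_+$ is bounded and tends to 0 as $|x|\to\infty$. Hence any fixed trial state gives
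$$E/\epsilon\le\tfrac12\ln(4e^\gamma\kappa\eta)+\tfrac12\delta+o(1).$$

Take $\chi\propto|x|^{-1/2}f(n^{-1}\ln|x|)$ with $f\in C_0^\infty(\mathbb R)$. In the variable $u$ the kernel of (3) has a finite second moment, so $\delta=O(n^{-2})$. Combined with (i), this shows that
$$B_{c2}/B_G\to e^{\pi/2}\quad\text{whenever}\quad\epsilon^{-1}\ln(T_0/T)\to\infty .$$
Letting $\epsilon\to0$ at fixed $T$ proves (ii). Letting $T\to0$ at $\epsilon=1$ solves the square cylinder exactly. ∎

Exactly flat faces are not required to approach the constant. For fixed $\eta$ and $\chi$, both the trial energy and $E_G$ vary continuously under fourfold-symmetric rounding of the Fermi surface.

### 3.7 Consequences for UGe₂

**Reduced critical field.** Put
$$M=\int vv^{\mathsf T}d\mu,\qquad V^2=\inf_g\exp\int\ln(v\cdot gv)\,d\mu,\qquad \mathcal R=\frac{2\sqrt{\det M}}{V^2},$$
and assume $V>0$. The initial slope is $T_0|B_{c2}'|=8\pi\Phi_0T_0^2/[7\zeta(3)\sqrt{\det M}]$ [8, 14]. By (10) and monotone convergence, $B_G(0)=2\pi e^{-\gamma}\Phi_0T_0^2/V^2$.

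Let $h^*(0)$ be any limiting value of $B_{c2}(T)/(T_0|B_{c2}'|)$ as $T\to0$. The Theorem gives
$$\frac{7\zeta(3)}{8e^\gamma}\,\mathcal R\le h^*(0)\le e^{\pi/2}\,\frac{7\zeta(3)}{8e^\gamma}\,\mathcal R .\tag{18}$$
The coefficients are 0.5905 and 2.841.

The left side is the known Gaussian formula [7, 8], and the circular cylinder attains it. The square cylinder has the same $\mathcal R=1$ and attains the right side. Mixing of higher Landau levels can thus raise $B_{c2}(0)$ almost fivefold at fixed Fermi speed, gap modulus and initial slope.

**Anisotropy.** The pattern observed at 1.22 GPa can arise at fixed weak coupling. The following example adapts the two-sheet mechanism proposed for MgB₂ [7] and neglects the spontaneous induction.

Take two spheroids, parametrized by a unit vector $\mathbf n$, with velocities $v_0(\alpha_jn_a,n_b,n_c)$ and triplet gap $\Omega\propto n_b+in_c$. Give them weights $3/4$ and $1/4$, with $\alpha_1^2=0.02$ and $\alpha_2^2=7.94$. The weighted means of $n_a^2,n_b^2,n_c^2$ are $1/5,2/5,2/5$. Every velocity component therefore has mean square $2v_0^2/5$, and the initial slope is exactly isotropic.

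Expanding (2) with $g=1$ gives, for $\tau=1-T/T_0$,
$$\frac{B}{T_0|B'|}=\tau+\Big(\frac{93\zeta(5)}{49\zeta(3)^2}\,k-\frac32\Big)\tau^2+O(\tau^3),\qquad k=\frac{\int|v|^4d\mu}{(\int|v|^2d\mu)^2}.$$

- For $\mathbf B\parallel a$, $\mu$ is rotationally invariant, so this expansion is exact. Here $k=15/14$, and the quadratic coefficient is $-0.04$. Also $\mathcal R=e^{5/3}/5$, so $h^*(0)=0.625$.
- For $\mathbf B\parallel b$ or $c$, the expansion is a lower bound. The mean of $n_a^4$ is $3/35$, so $k>2$ and $B_{c2}$ rises above its initial tangent.

For the latter two directions, apply Jensen's inequality on each sheet with $g=\operatorname{diag}(7,1/7)$, the first entry referring to $a$. This gives
$$\mathcal R\ge2\,(0.07+\tfrac17)^{-3/4}(27.79+\tfrac17)^{-1/4}>2.77,\qquad h^*(0)>1.63 .$$

An isotropic slope with upward curvature along $b$ and $c$ therefore does not by itself imply strong coupling or field-dependent pairing. This example is not a fit to the actual Fermi surface of UGe₂.

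**Field enhancement.** Since $E$ is nondecreasing, fixed parameters in (1) cannot make superconductivity reappear as $B$ increases at constant $T$. Within this model, the reentrance along $a$ [2, 3] requires the pairing or the Fermi surface to change with field.

The size of such a change can now be bracketed. Given a measured transition point $(T,B)$ and the distribution $\mu$ at that field, a Gaussian analysis returns the pairing scale $T_0^G=Te^{E_G(\eta)}$. The true scale is $T_0=Te^{E(\eta)}$. By (17) and $mG'\le1/2$,
$$e^{-\pi/4}\,T_0^G\le T_0\le T_0^G .\tag{19}$$
Both ends are optimal by §3.6. An apparent enhancement by more than $e^{\pi/4}=2.19\ldots$ cannot be caused by the neglected Landau levels. Any smaller one can, for a suitable Fermi surface.

## §4. Conclusion

For every Fermi surface and one-component gap, the clean orbital upper critical field lies between $B_G$ and $e^{\pi/2}B_G$, and both constants are optimal at every temperature. This turns the standard variational estimate into a two-sided result. It also gives the exact value $h^*(0)=2.84$ for the square Fermi surface and the optimal error bound (19) for the inferred pairing scale.

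The anisotropy pattern of UGe₂ is compatible with fixed weak coupling, whereas reentrance requires field-dependent parameters within the model. Strong coupling, impurities, competing pairing channels and the normal-state resistivity are not treated here.

## References

1. S. S. Saxena *et al.*, Nature **406** (2000) 587.
2. T. C. Kobayashi *et al.*, arXiv:cond-mat/0107584.
3. I. Sheikin *et al.*, Phys. Rev. B **64** (2001) 220503(R).
4. B. Wu *et al.*, Nat. Commun. **8** (2017) 14480; D. Aoki, K. Ishida and J. Flouquet, J. Phys. Soc. Jpn. **88** (2019) 022001; A. Rosuel *et al.*, arXiv:2205.04524.
5. E. Helfand and N. R. Werthamer, Phys. Rev. **147** (1966) 288.
6. T. Kita and M. Arai, Phys. Rev. B **70** (2004) 224522.
7. A. I. Posazhennikova, T. Dahm and K. Maki, Europhys. Lett. **60** (2002) 134; T. Dahm and N. Schopohl, Phys. Rev. Lett. **91** (2003) 017001.
8. V. G. Kogan and R. Prozorov, Rep. Prog. Phys. **75** (2012) 114502; V. G. Kogan, R. Prozorov and A. E. Koshelev, arXiv:1904.01161.
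9. R. L. Frank, E. H. Lieb and R. Seiringer, J. Amer. Math. Soc. **21** (2008) 925.
10. W. Beckner, Proc. Amer. Math. Soc. **123** (1995) 1897.
11. S. Kechrimparis and S. Weigert, Phys. Rev. A **90** (2014) 062118; *Sharp entropic uncertainty relation for four quadratures*, arXiv:2612.16528.
12. V. Bargmann, Proc. Natl. Acad. Sci. USA **38** (1952) 961.
13. F. John, in *Studies and Essays Presented to R. Courant* (Interscience, New York, 1948) p. 187.
14. L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **18** (1964) 1031.
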